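# Threshold tests as rock–paper–scissors: short proofs of the Banerjee–Kempe–Kleinberg theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two firms each choose a pass/fail threshold test, and a principal selects the firm that looks better. Banerjee, Kempe and Kleinberg found the principal's optimal tests and proved that the firms' game has a unique, explicit equilibrium on every interval of allowed tests. We give short, self-contained proofs. The substitution $2x-1=\tan s$ turns the game into rock–paper–scissors on a circle, where the equilibrium can be written down and checked directly. The optimal i.i.d. test follows from one use of Cauchy–Schwarz. We also obtain the equilibrium error in closed form, and improve the proved gap between symmetric equilibria and the i.i.d. optimum from $1/82944$ to $1/216$.

## 1. Model and results

Two firms have independent qualities with a common continuous distribution. Passing to quantiles, we take the qualities to be uniform on $[0,1]$. A firm passes the test $x\in[0,1]$ if its quality is at least $x$. The principal sees the tests and their outcomes. She prefers a pass to a fail, prefers the harder test when the outcomes agree, and otherwise flips a fair coin.

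This rule is optimal for her. Each posterior is uniform on an interval, so the difference of the qualities is symmetric about its mean, and the rule selects a firm with the largest posterior mean.

The *error* is the probability of selecting the worse firm. Write $I(F)$ for the error when the two tests are drawn independently from $F$. In the *game on* $S\subseteq[0,1]$, the firms simultaneously choose tests from $S$, possibly at random and without knowing their qualities. Each maximizes its probability of being selected.

Put $r(x)=\sqrt{x^2+(1-x)^2}$.

**Theorem 1 (the equilibrium).** The game on any interval $[a,b]\subseteq[0,1]$ has exactly one equilibrium, and it is symmetric. If $(1-a)b\le\frac12$, both firms choose $b$. Otherwise their common distribution function is

$$F(x)=\frac1{2(1-a)}\left(1-2a+r(a)\,\frac{2x-1}{r(x)}\right)\qquad(a\le x\le\gamma),$$

and the remaining mass $\delta$ lies at $b$, where

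$$\gamma=\frac{1-a-2b+4ab-2ab^2}{1-4(1-a)b+2(1-2a)b^2},\qquad \delta=\frac{ab+(1-a)(1-b)}{(1-a)\,r(b)^2}.$$

In particular, the equilibrium on $[0,1]$ has density $1/(2r(x)^3)$.

**Theorem 2 (optimal tests).**

(a) $I(F)\ge\frac5{24}$ for every $F$, with equality exactly for the uniform distribution on $[\frac14,\frac34]$.

(b) Suppose the principal assigns arbitrary tests to $n\ge2$ firms and ranks them by the same rule. The least expected fraction of inverted pairs is $\frac{5n-4}{12(2n-1)}$, attained by the tests $x_i=\frac{n+2(i-1)}{4n-2}$. For two firms, the tests are $\frac13,\frac23$ and the error is $\frac16$.

**Theorem 3 (equilibrium error).**

(a) Every symmetric equilibrium $F$ on any set $S$ has $I(F)\ge\frac5{24}+\frac1{216}$.

(b) The equilibrium error on $[0,1]$ is

$$\frac{\ln(1+\sqrt2)}{\sqrt2}-\frac\pi8\approx0.230526.$$

The price of anarchy is therefore about $1.38316$ against arbitrary tests and $1.10653$ against i.i.d. tests. On $[0,0.79]$ the equilibrium error is strictly smaller, about $0.229771$.

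### Previous work and what is new

Banerjee, Kempe and Kleinberg [BKK] proved Theorems 1 and 2. They gave Theorem 3(a) with $1/82944$ in place of $1/216$, and estimated the errors in Theorem 3(b) numerically. The statements above cover all three theorems in their introduction. I know of no later proof of these results.

**The equilibrium.** The proof of Theorem 1 in [BKK] first determines the shape of an unknown, possibly asymmetric equilibrium. Five lemmas (their Lemmas 6–10) treat payoff differences, gaps, atoms, equality of supports and endpoint parameters. A differential equation is then solved with an integrating factor.

After reflection the game is also a symmetric game of timing. Shiffman's general theory of such games [S] produces solutions of this shape through integral equations with positive kernels. Alpern and Howard [AH] give a short solution of the silent duel, a related game with a different payoff.

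Our new ingredient is a change of variables that makes the payoff translation invariant. The equilibrium becomes Lebesgue measure with one arc collapsed to its midpoint. Standard complementary slackness against this one measure then replaces the analysis of supports, and no differential or integral equation has to be solved.

**The errors.** The proof of Theorem 2(a) in [BKK] is a variational argument. Their lower bound for equilibria needs a further case analysis and a stability lemma. We derive both results from the classical inequality between Gini's mean difference and the standard deviation [P, G], whose short proof is included. Our starting point is the three-interval error formula of [BKK], which we also reprove. Theorem 2(b) is their quadratic minimization, done by completing squares.

**Two numerical corrections.** The errors reported in [BKK] are $0.23056$ and $0.22975$. The closed forms below correct both in the fifth decimal place. In particular, their bound "$<0.22975$" for $[0,0.79]$ should read "$<0.22978$". The strict comparison between the two intervals is unaffected.

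No result from these references is assumed below.

## 2. Proof of Theorem 1

The case $a=b$ is trivial, so assume $a<b$.

### The change of variables

Let $K(x,y)$ be the probability that test $x$ wins against test $y$, minus the probability that it loses. If $x>y$, then $x$ loses exactly when it is failed and $y$ is passed. Hence

$$K(x,y)=1-2x(1-y)\quad(x>y),\qquad K(y,x)=-K(x,y).\tag{1}$$

Call a mixed strategy *safe* if no allowed test has positive expected payoff against it. A firm can get payoff $0$ by copying its opponent's strategy, so both equilibrium payoffs are $0$. It follows that a pair of strategies is an equilibrium if and only if both are safe. We must show that there is exactly one safe strategy.

Substitute $2x-1=\tan s$ and $2y-1=\tan t$. The interval $[a,b]$ becomes $[A,B]\subseteq[-\frac\pi4,\frac\pi4]$, and

$$K(x,y)=\operatorname{sgn}(x-y)\,\frac{1+(2x-1)(2y-1)}2-(x-y)=\frac{h(s-t)}{2\cos s\cos t},$$

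where

$$h(d)=\operatorname{sgn}(d)\cos d-\sin d\qquad(|d|\le\tfrac\pi2).$$

The function $h$ is odd, positive on $(0,\frac\pi4)$, and negative on $(\frac\pi4,\frac\pi2]$. Also $h(d-\frac\pi2)=h(d)$ for $0<d<\frac\pi2$. So $h$ describes rock–paper–scissors on a circle of length $\frac\pi2$: each point beats the half circle behind it and loses to the half ahead.

Write the distribution of a firm's angle as $\cos t\,d\nu(t)$, where $\nu$ is a finite nonnegative measure on $[A,B]$. Safety means

$$U_\nu(s):=\int h(s-t)\,d\nu(t)\le0\qquad\text{for all }s\in[A,B].$$

We find all such $\nu$ up to scale and normalize at the end. Write $\Delta_t$ for the unit mass at $t$. Considering the sign of $K(b,a)$ shows that $(1-a)b\le\frac12$ is equivalent to $B-A\le\frac\pi4$.

### Short intervals

Suppose $B-A\le\frac\pi4$. Then $\Delta_B$ is safe, because $h(s-B)\le0$. Conversely, $U_\nu(B)\le0$ forces $\nu=p\Delta_A+q\Delta_B$ with $p\,h(B-A)=0$. If $p>0$, then $h(A-B)=0$, so $U_\nu(s)\to p>0$ as $s\downarrow A$. Thus every safe measure is a multiple of $\Delta_B$.

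### Long intervals: a safe measure

Now suppose $B-A>\frac\pi4$. Let $\varepsilon=A+\frac\pi2-B$ be the length of the forbidden arc of the circle, and let $C=B-\varepsilon\in(A,B]$. Start with Lebesgue measure on the whole circle $[A,A+\frac\pi2]$ and collapse the arc $[B-\varepsilon,B+\varepsilon]$ to its midpoint:

$$\mu=\text{Lebesgue measure on }[A,C]\;+\;2\sin\varepsilon\cdot\Delta_B.$$

The weight is chosen because every *sinusoid* $f$, meaning a linear combination of $\cos$ and $\sin$, satisfies

$$\int_{B-\varepsilon}^{B+\varepsilon}f(t)\,dt=2\sin\varepsilon\cdot f(B).\tag{2}$$

Put $H(d)=|\sin d|+\cos d$. Both $H$ and $h-\operatorname{sgn}$ are continuous, and away from $0$,

$$H'=h,\qquad(h-\operatorname{sgn})'=-H.\tag{3}$$

For $s\in[A,B]$, the payoff against the whole circle is

$$\int_A^{A+\pi/2}h(s-t)\,dt=H(s-A)-H(s-A-\tfrac\pi2)=0.$$

Subtracting this from $U_\mu(s)$ gives

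$$U_\mu(s)=2\sin\varepsilon\cdot h(s-B)-\int_{B-\varepsilon}^{B+\varepsilon}h(s-t)\,dt.$$

At $s=B$ this is zero, since $h$ is odd. For $s<B$ and $t\ne s$, write $h(s-t)$ as the sinusoid $-\cos(s-t)-\sin(s-t)$ plus $2\cos(s-t)\mathbf 1_{t<s}$. The sinusoid cancels by (2), leaving

$$U_\mu(s)=\begin{cases}0,&s\in[A,C]\cup\{B\},\\-2\sin(s-C)<0,&C<s<B.\end{cases}\tag{4}$$

So $\mu$ is safe.

### Long intervals: uniqueness

Let $\nu$ be safe. Since $h$ is odd,

$$\int U_\nu\,d\mu+\int U_\mu\,d\nu=0.$$

Both integrands are nonpositive, so both integrals vanish. Hence $U_\nu=0$ holds $\mu$-almost everywhere, and by (4), $\nu$ has no mass in $(C,B)$.

Define

$$W(s)=\int H(s-t)\,d\nu(t),\qquad N(s)=\int\operatorname{sgn}(s-t)\,d\nu(t).$$

By (3) and Fubini's theorem, $W$ is an indefinite integral of $U_\nu$, and $N-U_\nu$ is an indefinite integral of $W$. On $[A,C]$, therefore, $W$ is a constant $2c$, and $\ell=N-U_\nu$ is affine with slope $2c$.

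On this interval $N\le\ell$, with equality almost everywhere. Since $N$ is nondecreasing, approaching each point from the left gives $N=\ell$ throughout $(A,C]$. Thus $\nu$ has no atom in $(A,C]$ and equals $c$ times Lebesgue measure there.

We now know that $\nu-c\mu=p\Delta_A+q\Delta_B$ for some real $p,q$. Consequently

$$p\,h(s-A)+q\,h(s-B)=0\qquad\text{for }\mu\text{-almost every }s.$$

If $C=B$, then $q=0$ by the preceding paragraph. If $C<B$, then $\mu$ has an atom at $B$, and taking $s=B$ gives $p=0$. In either case the other coefficient vanishes too, because $h$ has only three zeros. Hence $\nu=c\mu$.

### Reading off the formulas

By (2), the normalizing constant is

$$Z=\int\cos t\,d\mu(t)=\int_A^{A+\pi/2}\cos t\,dt=\cos A-\sin A=2(1-a)\cos A.$$

So $F(x)=(\sin s-\sin A)/Z$ for $s\in[A,C]$, and the atom at $b$ has mass

$$\frac{2\sin\varepsilon\cos B}Z=\frac{2\cos(B-A)\cos B}Z=\frac{(1+\tan A\tan B)\cos^2B}{1-a}.$$

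Substituting $\tan s=2x-1$ and $\cos s=1/(\sqrt2\,r(x))$ gives the stated $F$ and $\delta$.

Finally, $\gamma$ is the test with angle $C=2B-A-\frac\pi2$. The complex number $z(x)=1-x+ix$ has argument $s+\frac\pi4$. Hence $z(\gamma)$ is a positive multiple of

$$w=-i\,\overline{z(a)}\,z(b)^2=-\bigl(a+(1-a)i\bigr)\bigl(1-2b+2b(1-b)i\bigr).$$

Thus $\gamma=\operatorname{Im}w/(\operatorname{Re}w+\operatorname{Im}w)$, which is the stated fraction. ∎

## 3. Proof of Theorem 2

Two tests $x\le y$ cut $[0,1]$ into three intervals. If the qualities lie in different intervals, the principal is right. If they lie in the same interval, her choice does not depend on their order, so she is wrong with probability $\frac12$. With $d=|x-y|$, the error is

$$\tfrac12\bigl(x^2+d^2+(1-y)^2\bigr)=\tfrac14+(x-\tfrac12)(y-\tfrac12)+d^2-\tfrac d2.\tag{5}$$

**(a)** Let $X,Y$ be independent tests drawn from $F$. Put $D=|X-Y|$, $g=\mathbb ED$ and $m=\mathbb EX-\frac12$. Averaging (5) gives

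$$I(F)=\tfrac14+m^2+\mathbb ED^2-\tfrac g2.\tag{6}$$

Write $X=\frac12+Q(V)$ and $Y=\frac12+Q(V')$, where $Q$ is nondecreasing and $V,V'$ are independent and uniform on $[-1,1]$. Since $\mathbb E[\operatorname{sgn}(V-V')\mid V]=V$,

$$g=\mathbb E\bigl[\operatorname{sgn}(V-V')\,(Q(V)-Q(V'))\bigr]=2\,\mathbb E[VQ(V)]=2\operatorname{Cov}(V,X).\tag{7}$$

We have $\operatorname{Var}V=\frac13$ and $\mathbb ED^2=2\operatorname{Var}X$, so Cauchy–Schwarz gives

$$\mathbb ED^2\ge\tfrac32g^2,\tag{8}$$

with equality exactly when $Q$ is affine almost everywhere. Therefore

$$I(F)\ge\tfrac5{24}+m^2+\tfrac32\bigl(g-\tfrac16\bigr)^2.$$

The value $\frac5{24}$ is attained exactly when $Q$ is affine, $m=0$ and $g=\frac16$. By (7), this means $X=\frac12+\frac V4$.

**(b)** Randomization only averages errors, so consider fixed tests $x_1\le\dots\le x_n$. Write $x_i=\frac12+m+u_i$ with $\sum u_i=0$, and put $k_i=2i-n-1$. Then

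$$\sum_{i<j}u_iu_j=-\tfrac12\sum_iu_i^2,\qquad\sum_{i<j}(u_j-u_i)^2=n\sum_iu_i^2,\qquad\sum_{i<j}(u_j-u_i)=\sum_ik_iu_i.$$

The average of (5) over all pairs is therefore

$$\frac14+m^2+\frac1{n(n-1)}\sum_i\bigl((2n-1)u_i^2-k_iu_i\bigr).$$

Every term is minimized by taking $m=0$ and $u_i=k_i/(4n-2)$. This choice is feasible and gives the stated tests. Since $\sum k_i^2=n(n^2-1)/3$, the minimum is

$$\frac14-\frac{n+1}{12(2n-1)}=\frac{5n-4}{12(2n-1)}.\qquad∎$$

## 4. Proof of Theorem 3

**(a)** Keep the notation of Section 3(a). In a symmetric equilibrium, $\mathbb E[K(X,Y)\mid X]$ is nonpositive and has mean zero, so it vanishes almost surely. By antisymmetry, so does $\mathbb E[K(X,Y)\mid Y]$. Hence

$$\mathbb E[(X-Y)K(X,Y)]=0.$$

If $x-y=d>0$, then $4x(1-y)\le(1+d)^2\le1+3d$, so (1) gives $K(x,y)\ge(1-3d)/2$. It follows that $\mathbb E[D(1-3D)]\le0$, that is, $\mathbb ED^2\ge g/3$. Average this bound with (8) and substitute into (6):

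$$I(F)\ge\tfrac14+\tfrac34g^2-\tfrac g3=\tfrac5{24}+\tfrac1{216}+\tfrac34\bigl(g-\tfrac29\bigr)^2.$$

**(b)** Take the equilibrium on $[0,b]$ with $b>\frac12$. Here

$$A=-\tfrac\pi4,\qquad Z=\sqrt2,\qquad C=2\arctan(2b-1)-\tfrac\pi4,\qquad\delta=\frac{1-b}{r(b)^2}.$$

By (2),

$$m=\frac1{2Z}\int\sin t\,d\mu(t)=\frac1{2Z}\int_{-\pi/4}^{\pi/4}\sin t\,dt=0.$$

So (6) and (7) give $I(F)=\frac14+\mathbb E[2Q(V)^2-VQ(V)]$.

Put $V=\sqrt2\sin t$ with $|t|\le\frac\pi4$. By Section 2, $Q(V)=\frac12\tan t$ for $t\le C$. On the remaining range $1-2\delta<V\le1$, we have $Q(V)=b-\frac12$. Thus

$$I(F)=\tfrac14+P(\tfrac\pi4)+P(C)+\delta\,(b-\tfrac12)(2b-2+\delta),$$

where $P$ is the odd function

$$P(s)=\int_0^s\left(\frac{\sin^2t}{2\sqrt2\cos t}-\frac{\sin^2t}2\right)dt=\frac{\operatorname{artanh}(\sin s)-\sin s}{2\sqrt2}-\frac{s-\sin s\cos s}4.$$

For $b=1$ we have $C=\frac\pi4$ and $\delta=0$, so

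$$I(F)=\frac14+2P\Bigl(\frac\pi4\Bigr)=\frac{\ln(1+\sqrt2)}{\sqrt2}-\frac\pi8.$$

Dividing by $\frac16$ and by $\frac5{24}$ gives the two prices of anarchy.

For $b=0.79$ we have $C\approx0.2657694$ and $\delta\approx0.3142772$. Evaluating the four terms gives

$$I(F)\approx0.25-0.0097369-0.0008564-0.0096356\approx0.229771.\qquad∎$$

## References

[AH] S. Alpern and J. V. Howard, *A short solution to the many-player silent duel with arbitrary consolation prize*, arXiv:1712.00274 (2017).

[BKK] S. Banerjee, D. Kempe and R. Kleinberg, *Threshold tests as quality signals: optimal strategies, equilibria, and price of anarchy*, arXiv:2110.10881 (2021).

[G] G. J. Glasser, *Variance formulas for the mean difference and coefficient of concentration*, J. Amer. Statist. Assoc. 57 (1962), 648–654.

[P] R. L. Plackett, *Limits of the ratio of mean range to standard deviation*, Biometrika 34 (1947), 120–122.

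[S] M. Shiffman, *Games of timing*, in Contributions to the Theory of Games II, Annals of Mathematics Studies 28, Princeton University Press (1953), 97–123.
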